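# The converse of Hörmander's estimate by the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hosono and Inayama proved that a weight satisfying their twisted Hörmander condition is plurisubharmonic, provided it is locally Hölder continuous off a closed set of poles. We give a short direct proof which needs only continuity. It tests the condition on one cutoff function and on the multiples of one smooth weight, and then applies the maximum principle on a disc. The same argument handles vector bundles, subexponential constants, and $L^p$ estimates for every $p>0$.

## 1. The theorem and earlier proofs

Let $\Omega\subset\mathbb C^n$ be a domain. Integrals are taken with respect to Lebesgue measure. We write psh for plurisubharmonic, and we count the constant $-\infty$ as psh.

If $\psi$ is smooth and strictly psh, $|\alpha|_\psi$ denotes the pointwise norm of a $(0,1)$-form $\alpha$ in the metric $i\partial\bar\partial\psi$. Thus $|\alpha|^2_{m\psi}=m^{-1}|\alpha|^2_\psi$ for $m>0$.

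**Definition** ([HI, Definition 2.1]). An upper semicontinuous function $\phi:\Omega\to[-\infty,\infty)$ satisfies the *twisted Hörmander condition* if the following holds. For every integer $m\ge1$, every smooth strictly psh function $\psi$ on $\Omega$, and every smooth, compactly supported, $\bar\partial$-closed $(0,1)$-form $\alpha$, there is a smooth function $u$ with $\bar\partial u=\alpha$ and

$$
\int_\Omega |u|^2e^{-m\phi-\psi}\le\int_\Omega|\alpha|^2_\psi\,e^{-m\phi-\psi},\tag{1}
$$

provided the right-hand side is finite.

**Theorem 1.** *Let $\phi:\Omega\to[-\infty,\infty)$ be upper semicontinuous, and continuous at every point where it is finite. If $\phi$ satisfies the twisted Hörmander condition, then $\phi$ is psh.*

This contains the main theorem of Hosono and Inayama [HI, Theorem 1.3], which assumes that $\{\phi=-\infty\}$ is closed and that $\phi$ is locally Hölder continuous on its complement.

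### Previous work

Berndtsson [B] proved a converse of Hörmander's estimate for continuous weights in one variable, without the auxiliary weight $\psi$. For nonsmooth weights in several variables, the proofs known to me follow two routes.

**Through an extension property.** Hosono and Inayama deduce from (1) an extension property of Ohsawa–Takegoshi type. They then apply the theorem of Deng, Wang, Zhang and Zhou [DWZZ] that this property implies plurisubharmonicity.

Deng, Ning and Wang [DNW] streamlined both halves of this argument. They weakened Hölder continuity to continuity, so the statement of Theorem 1 is due to them. They also allowed $L^p$ estimates with $p>1$ and constants $e^{o(m)}$. Deng, Ning, Wang and Zhou [DNWZ] extended this to continuous metrics on vector bundles.

The proof in [DNW] is the simplest earlier proof I know. It has four stages:

1. Solve $\bar\partial$ for a family of shrinking cutoffs and a family of weights tending to a singular weight.
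2. Use weak compactness and a diagonal argument to obtain a solution vanishing at a prescribed point.
3. Couple the radius of the cutoff to $m$, using the modulus of continuity of $\phi$, to obtain the extension property.
4. Deduce plurisubharmonicity from that property by Jensen's inequality and a mean value criterion on cylinders.

**Through the sharp estimate for $m=1$.** For $\phi\in C^2$, the case $m=1$ of (1) suffices, by a Bochner-type identity and localization [DNW]. Liu treated continuous weights by proving an optimal extension theorem [L1]. He treated strongly upper semicontinuous weights by restriction to lines, convolution, and reduction to the smooth case [L2]. Related convolution arguments appear in [Z], [LZ] and [M]. These results go beyond Theorem 1 in directions not pursued here, and their proofs are considerably longer.

### What is new

The main contribution is the proof in Section 2, which dispenses with all four stages above. The cutoff is fixed, the auxiliary weight is a multiple of a fixed smooth function, and the solutions are not required to vanish anywhere. No extension property, weak limit, regularization or Bochner identity is used. The only facts needed about holomorphic functions are the mean value inequality and the maximum principle.

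The idea is as follows. If $\phi$ is not psh, then after subtracting a pluriharmonic function it is positive near the centre of some disc and negative on the boundary circle. A smooth psh correction makes it negative at the centre too, while keeping it positive on a shell around the centre. For data supported in that shell, (1) forces the solutions to tend to zero both at the centre and on the circle. This contradicts the maximum principle.

Letting $m\to\infty$ to detect subharmonicity goes back to [B]. Cutoffs and weights of the form $\log(|z|^2+\delta)$ are used in [HI] and [DNW]. Making $\bar\partial$-corrections small by means of large weights is familiar from $L^2$ proofs of Runge-type theorems, which originate in [H, §2.3].

## 2. Proof of Theorem 1

Suppose that $\phi$ is not psh.

**Step 1: a disc.** After a translation, there is a disc $D=\{\zeta v:|\zeta|\le1\}\subset\Omega$, with $v\neq0$, such that $\phi(0)$ exceeds the mean of $\phi$ over the circle $\Gamma=\{\zeta v:|\zeta|=1\}$. Hence there is a pluriharmonic function $H$ on $\mathbb C^n$ with

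$$
\phi(0)>H(0),\qquad \phi<H\ \text{ on }\Gamma.\tag{2}
$$

Indeed, $\phi|_\Gamma$ is a decreasing limit of continuous functions. By monotone convergence and Weierstrass approximation, it lies strictly below a real trigonometric polynomial whose mean is less than $\phi(0)$. Write this as $\operatorname{Re}P(\zeta)$, $|\zeta|=1$, with $P$ a holomorphic polynomial, and take $H(z)=\operatorname{Re}P(\langle z,v\rangle/|v|^2)$.

**Step 2: a cutoff and a weight.** Since $\phi(0)$ is finite, $\phi$ is continuous at $0$. So we can choose $\chi\in C_c^\infty(\Omega)$, equal to $1$ near $0$, with $\phi>H$ on $\operatorname{supp}\chi$. Then $\chi=0$ on $\Gamma$, and the compact set $K=\operatorname{supp}\bar\partial\chi$ does not contain $0$.

Fix $A>\phi(0)-H(0)$. For $\varepsilon>0$, the function

$$
\rho(z)=-H(z)+\varepsilon\log\bigl(|z|^2+e^{-A/\varepsilon}\bigr)\tag{3}
$$

is smooth and strictly psh on $\mathbb C^n$. Its second term equals $-A$ at the origin, and tends to $0$ uniformly on $K\cup\Gamma$ as $\varepsilon\to0$. Moreover, $\phi-H$ has a positive minimum on $K$, by continuity, and a negative supremum on $\Gamma$, by upper semicontinuity. We can therefore fix $\varepsilon$ so small that

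$$
\phi+\rho>0\ \text{ on }K,\qquad \phi+\rho<0\ \text{ on }\{0\}\cup\Gamma.\tag{4}
$$

**Step 3: the contradiction.** Apply (1) with $\alpha=\bar\partial\chi$ and $\psi=m\rho$. The right-hand side is finite by (4). We obtain functions $u_m$ with $\bar\partial u_m=\bar\partial\chi$ such that, on the open set $W=\{\phi+\rho<0\}$,

$$
\int_W|u_m|^2\le\int_\Omega|u_m|^2e^{-m(\phi+\rho)}
\le\frac1m\int_K|\bar\partial\chi|^2_\rho\,e^{-m(\phi+\rho)}
\le\frac1m\int_K|\bar\partial\chi|_\rho^2\longrightarrow0 .
$$

Since $W\cap K=\emptyset$, each $u_m$ is holomorphic on $W$. By the mean value inequality, $u_m\to0$ uniformly on the compact set $\{0\}\cup\Gamma\subset W$.

Thus the functions $\chi-u_m$, which are holomorphic on all of $\Omega$, tend to $1$ at the centre of $D$ and to $0$ uniformly on its boundary circle. This contradicts the maximum principle. $\qquad\blacksquare$

## 3. Vector bundles and other exponents

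The proof of Theorem 1 is complete. This section shows that the same argument gives more.

Let $E\to\Omega$ be a holomorphic vector bundle. Let $h^*$ be a continuous semipositive Hermitian form on $E^*$ that is positive definite almost everywhere. Its dual $h$ is a possibly singular Hermitian metric on $E$. Every continuous Hermitian metric on $E$ arises in this way. Norms on tensor powers are those induced by $h$ and $h^*$.

**Theorem 2.** *Let $0<p<\infty$, and let $C_m\ge1$ satisfy $\liminf_{m\to\infty}m^{-1}\log C_m=0$. Suppose that for every $m\geq1$, every smooth strictly psh $\psi$ on $\Omega$, and every smooth, compactly supported, $\bar\partial$-closed $(0,1)$-form $\alpha$ with values in $E^{\otimes m}$, there is a smooth section $w$ of $E^{\otimes m}$ with $\bar\partial w=\alpha$ and*

$$
\int_\Omega|w|^pe^{-\psi}\le C_m\int_\Omega|\alpha|_\psi^p\,e^{-\psi},
$$

*provided the right-hand side is finite. Then $h$ is Griffiths semipositive, that is, $\log|\xi|$ is psh for every local holomorphic section $\xi$ of $E^*$.*

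For continuous $h$ and $p>1$, with $\log C_m=o(m)$, this is due to [DNW] in rank one and to [DNWZ] in general. It includes the Griffiths positivity assertion of [HI, Theorem 3.5]. The restriction $p>1$ in [DNW] comes from weak compactness. I have not seen the range $0<p\le1$ treated before.

*Proof.* Let $\xi$ be a holomorphic section of $E^*$ on an open set $U\subset\Omega$. The function $\phi=p\log|\xi|$ is continuous from $U$ to $[-\infty,\infty)$. Suppose it is not psh, and choose $D\subset U$ and $H$ as in Step 1.

The strict inequalities (2), at the centre and on the boundary circle, persist under small translations of the disc. We may therefore assume that $h^*$ is positive definite at the centre, which we again take as the origin. Then $h$ is a continuous metric near $0$.

Since $\xi(0)\ne0$, there is $e\in E_0$ with $\xi(e)=1$ and $|e|=1/|\xi(0)|$. Extend $e$ to a local holomorphic section $\tilde e$, and put $s=\tilde e/\xi(\tilde e)$ near $0$. Then $\xi(s)=1$, and $g=-p\log|s|$ is continuous near $0$ with $g(0)=\phi(0)$.

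Choose $\chi\in C_c^\infty(U\setminus\Gamma)$, equal to $1$ near $0$, supported in a small ball on which $s$ is defined, $g$ is continuous and $g>H$. Put $K=\operatorname{supp}\bar\partial\chi$. As in Step 2, for a small fixed $\varepsilon$ and some $c>0$, the weight (3) satisfies

$$
g+\rho\ge c\ \text{ on }K,\qquad\phi+\rho<0\ \text{ on }\{0\}\cup\Gamma .
$$

Apply the hypothesis with $\alpha=\bar\partial(\chi s^{\otimes m})$ and $\psi=m\rho$, and call the solution $w_m$. The function $u_m=\xi^{\otimes m}(w_m)$ satisfies $\bar\partial u_m=\bar\partial\chi$ on $U$, and $|u_m|^p\le e^{m\phi}|w_m|^p$ almost everywhere. Hence, on the open set $W=\{z\in U\setminus K:\phi(z)+\rho(z)<0\}$,

$$
\int_W|u_m|^p\le\int_\Omega|w_m|^pe^{-m\rho}
\le\frac{C_m}{m^{p/2}}\int_K|\bar\partial\chi|^p_\rho\,e^{-m(g+\rho)}
\le C_me^{-cm}\int_K|\bar\partial\chi|_\rho^p .
$$

The last expression tends to $0$ along a subsequence. Each $u_m$ is holomorphic on $W$, so $|u_m|^p$ is subharmonic there. Along the subsequence, $u_m\to0$ uniformly on $\{0\}\cup\Gamma$ by the mean value inequality. As before, the holomorphic functions $\chi-u_m$ violate the maximum principle on $D$. $\qquad\blacksquare$

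## References

The references are for attribution and comparison only. None of their results is used in the proofs.

[B] B. Berndtsson, *Prekopa's theorem and Kiselman's minimum principle for plurisubharmonic functions*, Math. Ann. 312 (1998), 785–792.

[DNW] F. Deng, J. Ning, Z. Wang, *Characterizations of plurisubharmonic functions*, arXiv:1910.06518.

[DNWZ] F. Deng, J. Ning, Z. Wang, X. Zhou, *Positivity of holomorphic vector bundles in terms of $L^p$-conditions of $\bar\partial$*, arXiv:2001.01762.

[DWZZ] F. Deng, Z. Wang, L. Zhang, X. Zhou, *New characterizations of plurisubharmonic functions and positivity of direct image sheaves*, arXiv:1809.10371.

[H] L. Hörmander, *$L^2$ estimates and existence theorems for the $\bar\partial$ operator*, Acta Math. 113 (1965), 89–152.

[HI] G. Hosono, T. Inayama, *A converse of Hörmander's $L^2$-estimate and new positivity notions for vector bundles*, arXiv:1901.02223.

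[L1] Z. Liu, *An optimal $L^2$ extension for continuous $L^2$-optimal Hermitian metrics*, arXiv:2506.22840.

[L2] Z. Liu, *Convolution regularization preserves the $L^2$-estimate property for $(1,n)$-forms*, arXiv:2506.22834.

[LZ] Z. Liu, X. Zhang, *From the optimal $L^2$-estimates $(p,n)$ and $(n,p)$-forms to uniform Griffiths $p$-positivity via convolution and restriction*, arXiv:2610.28236.

[M] S. Matsumura, *A characterization of Griffiths semipositivity by top-degree optimal $\bar\partial$-estimates*, arXiv:2610.25900.

[Z] X. Zhang, *Pseudoconvex exhaustions of Hartogs domains associated with $L^2$-optimal pairs*, arXiv:2610.25294.
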